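\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\vk}{\varkappa}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}^\e}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Wo}{\mathring{W}_2^1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Exact order of norm resolvent convergence in a strip perforated along a curve}}
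\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a general second order elliptic operator in a planar strip perforated along a curve. The Dirichlet condition is imposed on an arbitrary closed set, and the Robin condition on a family of small holes. We find the exact order of the difference between the perturbed and the homogenized resolvents. For the homogenized Dirichlet condition it is given by a capacitary radius of the perforation. For a homogenized delta-interaction it is the distance between two torsion functions. For holes separated at a scale $\e$ we obtain explicit upper and lower bounds and a criterion of convergence, which prove two conjectures of Borisov, Cardone and Durante. We also show that the best rate at which such holes can approximate a positive delta-interaction is $\e^{3/2}$.
\end{abstract}

\section{Introduction}

Small holes placed along a curve act, in the limit, as a boundary condition on this curve. The classical theory describes the limit in terms of capacities and proves strong resolvent convergence; see \cite{MK}, and \cite{CM} for volume perforations.

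Norm resolvent convergence for non-periodic perforations along a curve was established by Borisov, Cardone and Durante \cite{BCD}. Their holes have size of order $\e\eta$ and lie at distances at least of order $\e$. If the Dirichlet holes are dense along the curve and $\e\ln\eta\to0$, the limit is the Dirichlet condition, and the rate in the norm $L_2\to W_2^1$ is $\e^{1/2}(|\ln\eta|^{1/2}+1)$. For exponentially small Dirichlet holes, and for Robin holes, the limit is a delta-interaction. The rate is then $\e^{1/2}+\vk$, where $\vk$ measures the irregularity of the perforation in $W_2^{-1/2}$. They conjectured that their hypothesis $\vk\to0$ is necessary, and that the term $\e^{1/2}$ is superfluous when the Dirichlet holes disappear in the limit. They also left open the role of $\vk$ in the norm $L_2\to L_2$.

Borisov and Mukhametrakhimova extended the theory to higher dimensions and to nonlinear Robin conditions \cite{BM1,BM2}; see also \cite{Mu}. For Robin holes, \cite{BM2} gives the $L_2$-rate $\e+\vk$, with $\vk$ a multiplier norm, plus a term due to the right hand side inside the holes. Operator estimates for volume perforations are proved in \cite{CDR,KP,KPl,BK,B1}; in particular, \cite{BK} shows that the rate doubles in $L_2$ when the limit vanishes. The rates in these works are upper bounds under structural hypotheses, and sharpness, where it is discussed, is shown by examples. A criterion of convergence for perturbations of coefficients is given in \cite{B2}.

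In this paper we determine the order of the resolvent difference for each individual perforation. We keep the operator of \cite{BCD} and the mixture of boundary conditions. In our first two theorems the Dirichlet holes need no regularity, no common size, no separation and no density. The third theorem gives explicit bounds for separated holes and settles the questions above. The fourth finds the best possible rate. We treat only the planar case and linear boundary conditions.

Several tools come from earlier work. The radius of discs in which a set has negligible capacity goes back to Molchanov and Maz'ya; see \cite{MS}. The ratio of torsion functions is the corrector of Dal Maso and Garroni \cite{DG}. Bucur \cite{Bu} bounded the resolvent difference for nested domains by a power of the distance between torsion functions, and Sato \cite{Sa} used this corrector to quantify vanishing limits. Our estimate is linear and two-sided. The capacitary corrector is that of \cite{CM}, the cut-off near the curve is that of \cite{BCD}, and the passage to $L_2$ by duality is standard, cf.\ \cite{BM2}.

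Section 2 states the results and Section 3 contains auxiliary lemmata. Section 4 treats the homogenized Dirichlet condition, and Sections 5 and 6 the delta-interaction. Section 7 proves the universal lower bounds and constructs an optimal perforation.

\section{Problem and main results}

Let $\Om:=\mathbb R\times(0,d)$ and $\Om_n:=(n,n+1)\times(0,d)$. Let $\g$ be a closed or infinite simple curve that splits $\Om$ into two parts $\Om_\pm$, and whose arc length parametrization has three bounded continuous derivatives. Put $\Pi^t:=\{x:\operatorname{dist}(x,\g)<t\}$. We assume that, for a small $\tau_0>0$, the arc length $s$ and the signed distance $\tau$, positive in $\Om_+$, are coordinates in $\Pi^{2\tau_0}\subset\Om$. By $B_r(y)$ we denote the open disc of radius $r$ centered at $y$.

We fix numbers $b>1$ and $L\geq1$, and let $\e$ be a small parameter. The Dirichlet holes form an arbitrary closed set $\theta_0\subset\Pi^{\tau_0/2}$. The Robin holes form a set $\theta_1=\bigcup_{k\in\mathbb M_1}\om_k$. Both sets depend on $\e$ and may be empty. The following assumption is made throughout.

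\begin{enumerate}
\item[(H1)] For $k\in\mathbb M_1$, the set $\om_k$ is the closure of a Lipschitz domain in $B_{\varrho_k}(y_k)$, where $y_k\in\g$, $\varrho_k\leq\e$ and $|\om_k|\geq\varrho_k^2/L$. The discs $B_k:=B_{b\e}(y_k)$ are disjoint and do not meet $\theta_0$. With $D_k:=B_{b\varrho_k}(y_k)$ and $\widehat D_k:=D_k\setminus\om_k$,
\begin{equation}\label{trace}
\|v\|_{L_1(\p\om_k)}\leq L\|\nabla v\|_{L_1(\widehat D_k)}\quad\text{whenever } v=0\text{ on }\p D_k.
\end{equation}
\end{enumerate}
We call the holes \emph{separated} if, in addition,
\begin{enumerate}
\item[(H2)] $\theta_0=\bigcup_{k\in\mathbb M_0}\om_k$, where $\om_k\subset\overline{B_\e(y_k)}$ are arbitrary compact sets, $y_k\in\g$, and all the discs $B_k:=B_{b\e}(y_k)$, $k\in\mathbb M_0\cup\mathbb M_1$, are disjoint.
\end{enumerate}
Assumptions (A1), (A2) of \cite{BCD} imply (H1), (H2), with $R_2\e$ in place of our $\e$. To get \eqref{trace}, test the divergence problem in (A2) with $|v|$ times a cut-off function.

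Let $\A$ be a real symmetric uniformly positive matrix, $\mathbf p$ and $\bm$ real vector fields, and $a$ a real function, all in $W_\infty^1(\Om)$. Let $A_0\in L_\infty(\Om)$ be real. We put
\[
\fa_Q(u,v):=\int_Q\big(\A\nabla u\cdot\nabla\bar v+\mathbf p\cdot\nabla(u\bar v)+\iu\bm\cdot(\bar v\nabla u-u\nabla\bar v)+A_0u\bar v\big)\,dx,\qquad \fa:=\fa_\Om .
\]
This is the form of \cite{BCD} with $(A_1,A_2)=\mathbf p+\iu\bm$. Denote $G:=\Om\setminus\theta_1$ and $\Om^\e:=G\setminus\theta_0$. Let $V$ be the closure in $W_2^1(G)$ of the boundedly supported Lipschitz functions vanishing near $\p\Om\cup\theta_0$. The perturbed operator $\cH^\e$ in $L_2(\Om^\e)$ is associated with the form
\[
\fh(u,v):=\fa_G(u,v)+(au,v)_{L_2(\p\theta_1)},\qquad u,v\in V.
\]
The homogenized operator $\cH^0_{\rm D}$ is associated with $\fa$ on $\Wo(\Om\setminus\g)$. For a real function $\beta$ with $\|\beta\|_{W^1_\infty(\g)}\leq L$, the operator $\cH^0_\beta$ is associated with $\fa(u,v)+(\beta u,v)_{L_2(\g)}$ on $\Wo(\Om)$.

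Functions on $\Om^\e$ are extended by zero, so that the resolvent of $\cH^\e$ acts in $L_2(\Om)$. We study
\[
\cK_{\rm D}:=(\cH^\e-\iu)^{-1}-(\cH^0_{\rm D}-\iu)^{-1},\qquad \cK_\beta:=(\cH^\e-\iu)^{-1}-(\cH^0_\beta-\iu)^{-1}.
\]
We write $\|\cdot\|$ for the norm of functions and operators in $L_2(\Om)$, $\|\cdot\|_{(1)}$ for the operator norm $L_2(\Om)\to W_2^1(\Om^\e)$, and $\|\cdot\|_1$ for the norm in $W_2^1(G)$. Positive constants $c,C$ depend only on $\Om$, $\g$, the coefficients, $b$ and $L$. The relation $X\asymp Y$ means $cY\leq X\leq CY$. All statements hold for sufficiently small $\e$, uniformly in the perforation.

For $y\in\g$ and $0<\ell\leq\ell_0:=\tau_0/30$ let
\[
\cp(y,\ell):=\inf\big\{\|\nabla\varphi\|^2:\ \varphi\in C_0^\infty(B_{2\ell}(y)),\ \varphi=1\text{ near }\theta_0\cap\overline{B_\ell(y)}\big\}.
\]
We fix a sufficiently small $\delta>0$, depending only on $\g$. The disc $B_\ell(y)$ is called \emph{negligible} if $\ell\leq\e$ or $\cp(y,\ell)<\delta$. The \emph{capacitary radius} $r$ and the number $M$ are
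\[
r(x):=\sup\Big\{\ell-\frac{|x-y|}{10}:\ B_\ell(y)\text{ is negligible}\Big\},\quad x\in\g,\qquad
M:=\sup_{\|\Phi\|_{W_2^1(\Om)}=1}\int_\g r|\Phi|^2\,ds.
\]
Function $r$ has Lipschitz constant $1/10$, and $\e\leq r\leq\ell_0$. Hence
\[
c\big(\inf r+(\sup r)^2\big)\leq M\leq C\sup r.
\]

\begin{theorem}\label{T1}
Let $\theta_0\subset\overline{\Pi^\e}$. Then
\begin{equation}\label{T1a}
\|\cK_{\rm D}\|+\e\ \asymp\ \|\cK_{\rm D}\|_{(1)}^2+\e\ \asymp\ M.
\end{equation}
In particular, the convergence in either norm holds if and only if $\sup r\to0$. If the holes are separated, then
\begin{equation}\label{T1b}
\|\cK_{\rm D}\|\ \asymp\ \|\cK_{\rm D}\|_{(1)}^2\ \asymp\ M.
\end{equation}
Under the hypotheses of \cite[Theorem 2.1]{BCD} one has $M\asymp\e(|\ln\eta|+1)$, with constants depending on those in the hypotheses.
\end{theorem}

Next we fix a sufficiently large constant $\lambda$. The \emph{torsion functions} $w^\e$ and $w^0$ are the bounded solutions of
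\[
(\cH^\e+\lambda)w^\e=1,\qquad (\cH^0_\beta+\lambda)w^0=1,
\]
where in both operators $\bm$ is replaced by zero; see Section 3.

\begin{theorem}\label{T2}
For every perforation satisfying {\rm(H1)},
\[
\|\cK_\beta\|\ \asymp\ \sup_{n\in\mathbb Z}\|w^\e-w^0\|_{L_2(\Om_n)}.
\]
\end{theorem}

For separated holes we define the \emph{charges} $q_k$. If $k\in\mathbb M_1$, then $q_k:=\int_{\p\om_k}a\,ds$. If $k\in\mathbb M_0$, then $q_k$ is the minimum of $\int\A\nabla\varphi\cdot\nabla\varphi\,dx$ over real $\varphi\in\Wo(B_k)$ equal to one on $\om_k$ in the sense of capacity. The minimizer is denoted by $W_k$, and $0\leq W_k\leq1$. We put
\[
W:=\sum_{k\in\mathbb M_0}W_k,\qquad \cS:=(\cH^\e-\iu)^{-1}-(1-W)(\cH^0_\beta-\iu)^{-1}.
\]
Let $I_k\subset\g$ be the arc of length $2b\e$ centered at $y_k$. Let $q^\e:=q_k/(2b\e)$ on $I_k$, and $q^\e:=0$ elsewhere on $\g$. Finally,
\[
\vk_t:=\sup_\phi\Big|\int_\g(q^\e-\beta)\phi\,ds\Big|,\qquad \sigma:=\sup_n|\theta_1\cap\Om_n|^{1/2},
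\]
where $\|\phi\|_{W_2^t(\g)}\leq1$ and $\phi$ is supported in an arc of length $\tau_0$. Thus $\vk_t$ is a uniformly local $W_2^{-t}$-norm, and $\vk_{1/2}$ plays the role of $\vk$ in \cite{BCD}. Note that $\sigma\leq C\e^{1/2}$.

\begin{theorem}\label{T3}
Let the holes be separated and $q_k\leq L\e$ for $k\in\mathbb M_0$. Then
\begin{gather}
\|\cS\|_{(1)}+\e^{1/2}\ \asymp\ \vk_{1/2}+\e^{1/2},\label{T3a}\\
\|\cK_\beta\|\leq C\big(\vk_{3/2}+\vk_{1/2}^2+\e+\sigma\big),\label{T3b}\\
\vk_{3/2}\leq C\big(\|\cK_\beta\|+\vk_{1/2}^2+\e\big),\qquad \vk_{1/2}^2\leq C\big(\|\cK_\beta\|+\vk_{3/2}+\e\big),\label{T3c}\\
\sigma\leq C\|\cK_\beta\|,\qquad \vk_{1/2}^3\leq C\big(\|\cK_\beta\|+\e^{3/2}\big).\label{T3d}
\end{gather}
If $\beta=0$, $q_k\leq\mu\e$ for $k\in\mathbb M_0$ and $\varrho_k\leq\mu\e$ for $k\in\mathbb M_1$, where $\mu\leq L$, then
\begin{equation}\label{T3e}
\|\cK_0\|_{(1)}\leq C\mu^{1/2}.
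\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
If $\sup|\beta|\geq1/L$, then $\|\cK_\beta\|\geq c\e^{3/2}$ for all separated holes, and $\|\cS\|_{(1)}\geq c\e^{1/2}$ under the hypotheses of Theorem~\ref{T3}. If $\beta\geq1/L$, there exist separated Dirichlet holes with $q_k\leq C\e$ for which
\[
\|\cK_\beta\|\leq C\e^{3/2}.
\]
\end{theorem}

To state the criterion of convergence, let $\Delta$ be the supremum of $|\int_I(q^\e-\beta)\,ds|$ over arcs $I$ of length at most $\tau_0$.

\begin{corollary}\label{C}
Under the hypotheses of Theorem~\ref{T3}, $\|\cK_\beta\|\leq C(\Delta+\e+\sigma)$, and $\|\cK_\beta\|\to0$ if and only if $\Delta\to0$. In the setting and notation of \cite{BCD}, under {\rm(A1)} and {\rm(A2)}, the following is true.
\begin{enumerate}
\item[(i)] Let $-1/(\e\ln\eta)=\rho+\mu$, where $\mu\to0$ and $\rho>0$. Then {\rm(A4)} is necessary and sufficient for norm resolvent convergence to some $\cH^0_\beta$.
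\item[(ii)] The same holds for {\rm(A5)} if there are only Robin holes, $\eta$ is constant and $\inf_\g|a|>0$.
\item[(iii)] If $\rho=0$, then $\|\cK_0\|_{(1)}\leq C\mu^{1/2}$, and {\rm(A4)} is not needed.
\end{enumerate}
\end{corollary}

We add some comments. Theorem~\ref{T1} shows that the bound of \cite[Theorem 2.1]{BCD} is attained by every perforation allowed there, and that the $L_2$-rate is its square. It also replaces the density hypothesis by a necessary and sufficient condition.

For Dirichlet holes, \eqref{T3b} improves the rate $\e^{1/2}+\vk$ to $\e+\vk_{3/2}+\vk_{1/2}^2$. By \eqref{T3c} and \eqref{T3d}, estimate \eqref{T3b} is two-sided whenever one of $\vk_{3/2}$, $\vk_{1/2}^2$ is much larger than the other and than $\e$. In the remaining cases the terms may cancel, as Theorem~\ref{T4} shows. The exact order is then still given by Theorem~\ref{T2}, but we do not have a closed geometric formula for it.

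Statements (i) and (ii) of the corollary prove the conjecture in \cite[Section 2]{BCD}. Statement (iii) proves the one in \cite[Section 8]{BCD}. In (i) the limiting coefficient is $\beta=\alpha\rho\sqrt{\det\A}$. The arXiv version of \cite{BCD} has $\alpha\rho/\det\A$, which agrees with this only if $\det\A=1$. The norm $L_2(\Om)\to L_2(\Om^\e)$ used in \cite{BCD} differs from $\|\cK_\beta\|$ by $O(\e^{1/2})$ for separated holes, so the criterion applies to it as well.

\section{Preliminaries}

From now on $\lambda$ is included in $A_0$. By $\cR^\e$ and $\cR^0$ we denote the inverses of the perturbed and homogenized operators shifted in this way. The differential expression of $\fa$ is denoted by $\cL$, and by $\cL_0$ if $\bm$ is replaced by zero. We write $(\cdot,\cdot)_\g$ for the scalar product in $L_2(\g)$.

We use the standard regularity theory, see \cite[Sections 2, 3]{BCD}. The domain of a homogenized operator consists of the functions $u\in\Wo(\Om)\cap W_2^2(\Om\setminus\g)$ with $u|_\g=0$ or $\phi_u=\beta u|_\g$, respectively. Here $\phi_u$ is the jump of $\nabla\tau\cdot\A\nabla u$ across $\g$. For $u=\cR^0f$ and $v\in\Wo(\Om)$,
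\begin{equation}\label{reg}
\|u\|_{W_2^2(\Om\setminus\g)}\leq C\|f\|,\qquad \fa(u,v)=(f,v)-(\phi_u,v)_\g .
\end{equation}
By the inverse trace theorem, in the Dirichlet case $\phi_u$ can be any function in $W_2^{1/2}(\g)$. In the other case $u|_\g$ can be any function in $W_2^{3/2}(\g)$. In both cases $f$ can be chosen with $\|f\|$ bounded by a constant times the norm of this function. Integration in $\tau$ gives
\begin{equation}\label{layer}
\|v\|_{L_2(\Pi^t)}\leq Ct^{1/2}\|v\|_{W_2^1(\Om\setminus\g)},\qquad t\leq\tau_0.
\end{equation}

Let $U:=\bigcup_{k\in\mathbb M_1}D_k$, and let $\langle v\rangle_k$ be the mean of $v$ over $D_k\setminus B_{\varrho_k}(y_k)$. Take cut-off functions $\chi_k$ supported in $D_k$, equal to one on $B_{\varrho_k}(y_k)$, with $|\nabla\chi_k|\leq C/\varrho_k$. We put
\[
Ev:=v-\sum_{k\in\mathbb M_1}\chi_k(v-\langle v\rangle_k).
\]
Then $Ev=\langle v\rangle_k$ on $B_{\varrho_k}(y_k)$, so $Ev$ is defined on all of $\Om$, and $E$ maps $V$ into $\Wo(\Om\setminus\theta_0)$.

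\begin{lemma}\label{L1}
For $p=1,2$, the $L_p(D_k)$-norms of $Ev$ and $\nabla Ev$ are bounded by a constant times the $L_p(\widehat D_k)$-norms of $v$ and $\nabla v$, respectively. Moreover, $|\p\om_k|\leq C\varrho_k$, and for $v\in W_2^1(G)$
\begin{gather}
\|v-Ev\|_{L_1(\p\om_k)}+\|v-Ev\|_{L_2(\widehat D_k)}\leq C\varrho_k\|\nabla v\|_{L_2(\widehat D_k)},\label{E1}\\
\|v\|^2_{L_2(\p\theta_1)}+\|Ev\|^2_{L_2(\g)}+\|v\|^2_{L_4(G)}\leq C\|v\|\|v\|_1,\label{E2}\\
\|v\|_{L_2(U)}+\|Ev\|_{L_2(U)}\leq C\min(\sigma^{1/2},\e^{1/2})\|v\|_1.\label{E3}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from the Poincar\'e inequality in the annulus. Inequality \eqref{trace} for $\chi_k$ bounds $|\p\om_k|$. Applied to $v-Ev$, it bounds by $C\|\nabla v\|_{L_1(\widehat D_k)}$ both $\|v-Ev\|_{L_1(\p\om_k)}$ and the total variation of the zero extension of $(v-Ev)|_{\widehat D_k}$. The embedding $BV(\mathbb R^2)\subset L_2(\mathbb R^2)$ gives \eqref{E1}.

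Since $\varrho_k|\langle v\rangle_k|\leq\|Ev\|_{L_1(\g\cap D_k)}$, we also get
\[
\|v\|_{L_1(\p\theta_1)}+\|Ev\|_{L_1(\g)}\leq C\|v\|_{W_1^1(G)}.
\]
The same embedding then yields $\|v\|\leq C\|v\|_{W_1^1(G)}$. Applying these bounds to $|v|^2$, and the usual trace inequality to $Ev$, we obtain \eqref{E2}.

Multiplying by cut-off functions in $x_1$, we deduce $\sum_n\|v\|^2_{L_4(\Om_n)}\leq C\|v\|_1^2$. As $|U\cap\Om_n|\leq C\sigma^2$, H\"older's inequality gives \eqref{E3} with $\sigma^{1/2}$. The bound with $\e^{1/2}$ follows from \eqref{E1} and from \eqref{layer} for $Ev$.
\end{proof}

For a vector field $F$ and a function $\phi$ vanishing on $\p\Om$ we put $J(F,\phi):=\int_G\dv(\phi F)\,dx$. We subtract the identity $\int_\Om\dv(F\,E\phi)\,dx=0$, after which only integrals over $U$ remain. By Lemma~\ref{L1},
\begin{equation}\label{J}
|J(F,\phi)|\leq C\sigma^{1/2}\|F\|_{W_2^1(\Om)}\|\phi\|_1,\qquad
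|J(F,\phi)|\leq C\|F\|_{W^1_\infty(\Om)}\sum_k\|\phi\|_{W_1^1(\widehat D_k)},
\end{equation}
where the sum is over the discs $D_k$ that meet $\supp F$.

By \eqref{E2} we can take $\lambda$ so large that
\begin{equation}\label{coer}
\operatorname{Re}\fh(e^{\varphi}v,e^{-\varphi}v)\geq c\|\nabla v\|_{L_2(G)}^2+\tfrac\lambda2\|v\|^2\quad\text{if }|\nabla\varphi|\leq1,
\end{equation}
with $c$ independent of $\lambda$. We require the same for the homogenized forms and for $\bm=0$. Let $f_0$ be a bounded real function. We apply the Lax--Milgram lemma with $\varphi=|x_1-n|$. It shows that the perturbed problem with $\bm=0$ and right hand side $f_0$ has a unique solution $w$ with $e^{-|x_1|}w\in V$, and that
\[
\sup_n\|w\|_{W_2^1(G\cap\Om_n)}\leq C\|f_0\|_{L_\infty}.
\]
Testing with weighted negative parts gives the comparison principle. The same holds for the homogenized problems. For $f_0=1$ we obtain $w^\e$ and $w^0$.

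\begin{lemma}\label{L2}
We have $0\leq w^\e,w^0\leq C$, and multiplication by $w^\e$ or $w^0$ is uniformly bounded in $W_2^1(G)$. Also $\|w^0\|_{W_2^2(\Om_n\setminus\g)}\leq C$, and $w^0\geq c$ in $\Pi^{\tau_0}$. Each $u=\cR^0f$ in the domain of $\cH^0_\beta$ can be written as
\begin{equation}\label{dec}
u=w^0g+u_*,\qquad \|g\|_{W_2^2(\Om)}+\|u_*\|_{W_2^2(\Om)}\leq C\|f\|,\qquad u_*=0\text{ in }\Pi^{2\tau_0/3}.
\end{equation}
\end{lemma}

\begin{proof}
Write $w=w^\e\geq0$. Test its equation with $\chi^2w\min(w,T)^{2p-2}$, where $p\geq1$ and $\chi(x_1)$ is a cut-off function. We estimate the Robin term by \eqref{E2}. For $y:=w\min(w,T)^{p-1}$ this gives
\[
\|\chi y\|_{L_4(G)}\leq C\|\chi y\|_1\leq Cp(1+\|\nabla\chi\|_{L_\infty})\big(1+\|y\|_{L_2(\supp\chi)}\big).
\]
Letting $T\to\infty$ and iterating with $p=2^j$, as in Moser's method, we get $w\leq C$. Testing with $w|v|^2$ gives $\|v\nabla w\|_{L_2(G)}\leq C\|v\|_1$, which is the multiplier bound. The same arguments apply to $w^0$. Its $W_2^2$-bound follows from \eqref{reg} for $\chi w^0$.

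The divergence theorem in $\Om_+$ rewrites the delta-interaction as lower order terms with bounded coefficients. Hence the weak Harnack inequality \cite[Theorem 8.18]{GT} applies to $w^0$. Testing $\cL_0w^0=1$ with a bump function bounds from below the integral of $w^0$ over any disc of a fixed radius in $\Om\setminus\g$. Thus $w^0\geq c$ in $\Pi^{\tau_0}$.

Finally, let $\chi(\tau)$ be supported in $\Pi^{\tau_0}$ and equal to one in $\Pi^{2\tau_0/3}$. Put $g:=\chi u/w^0$ and $u_*:=(1-\chi)u$. Since $W_2^2$ is an algebra in two dimensions, $g\in W_2^2(\Om\setminus\g)$ with the required bound. Functions $u$ and $w^0$ satisfy the same jump condition, so $\phi_g=0$. As $g$ is continuous, $\nabla g$ has no jump on $\g$, and $g\in W_2^2(\Om)$.
\end{proof}

\begin{lemma}\label{L3}
If the point $\iu$ is replaced by $-\lambda$, the norms $\|\cK\|$ and $\|\cK\|_{(1)}$, for $\cK=\cK_{\rm D}$ or $\cK_\beta$, change by bounded factors. The same is true of $\|\cS\|_{(1)}+\|W\cR^0\|$.
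\end{lemma}

\begin{proof}
Let $\zeta,\zeta'$ be these two points in any order, and indicate the spectral parameter explicitly. Put $T:=I+(\zeta-\zeta')\cR^0(\zeta)$. The resolvent identities give
\[
\cK(\zeta)=\cK(\zeta')T+(\zeta-\zeta')\cR^\e(\zeta)\cK(\zeta')T,\qquad \cR^0(\zeta)=\cR^0(\zeta')T.
\]
It remains to note that $\cS=\cK+W\cR^0$, and that $\cR^\e(\zeta)$ is uniformly bounded from $L_2(\Om^\e)$ into $W_2^1(\Om^\e)$.
\end{proof}

So we work with the self-adjoint operator $\cK:=\cR^\e-\cR^0$. Given $f$ and an approximation $\tilde u\in V$ of $\cR^\e f$, we denote
\[
e:=\tilde u-\cR^\e f,\qquad \cE(v):=\fh(e,v)=\fh(\tilde u,v)-(f,v),\quad v\in V.
\]
Since $(e,f)=\fh(e,\cR^\e f)$, we have
\begin{equation}\label{quad}
(\cK f,f)=\fh(e,e)-\cE(\tilde u)+(\tilde u-\cR^0f,f).
\end{equation}

\section{Homogenized Dirichlet condition}

In this section we prove Theorem~\ref{T1}, except for two lower bounds that are postponed to Section 7.

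Let $\|f\|=1$ and $u:=\cR^0f$. Let $\chi(\tau)$ be equal to one in $\Pi^{b\e}$ and supported in $\Pi^{2b\e}$, with $|\nabla\chi|\leq C/\e$. We take $\tilde u:=(1-\chi)u$. Since $u=0$ on $\g$, estimates \eqref{reg} and \eqref{layer} give
\begin{equation}\label{small}
\|u\|_{L_2(\Pi^{2b\e})}\leq C\e^{3/2},\qquad \|u\|_{W_2^1(\Pi^{2b\e})}+\|\chi u\|_{W_2^1(\Om)}\leq C\e^{1/2}.
\end{equation}
Function $\tilde u$ vanishes on $U$, so $\fh(\tilde u,v)=\fa(\tilde u,Ev)$. By \eqref{reg},
\[
\cE(v)=-(\phi_u,Ev)_\g-\fa(\chi u,Ev)+(f,Ev-v).
\]
Together with \eqref{E3} and \eqref{small}, this yields
\begin{equation}\label{ED}
|\cE(v)+(\phi_u,Ev)_\g|\leq C\e^{1/2}\|v\|_1,\qquad |\cE(\tilde u)|=|\fa(\chi u,\tilde u)|\leq C\e .
\end{equation}
Let $N:=\sup_{\|f\|=1}\|e\|_1$. By \eqref{quad}, $(\cK f,f)=\fh(e,e)+O(\e)$. Also $\cK f=-e-\chi u$. Therefore
\[
\|\cK\|+\e\asymp N^2+\e\asymp\|\cK\|_{(1)}^2+\e.
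\]
Since $M\geq c\e$, it remains to prove that $N^2\leq CM$ and $M\leq C(N^2+\e)$.

\begin{lemma}\label{L4}
For $v\in\Wo(\Om\setminus\theta_0)$ we have $\int_\g r^{-1}|v|^2\,ds\leq C\|v\|^2_{W_2^1(\Om)}$.
\end{lemma}

\begin{proof}
Let $v_0$ be the mean of $v$ over $B_{2\ell}(y)$. If $v_0\neq0$, the function $1-v/v_0$ times a cut-off function is admissible for $\cp(y,\ell)$. Hence $|v_0|^2\cp(y,\ell)\leq C\|\nabla v\|^2_{L_2(B_{2\ell}(y))}$. By the Poincar\'e and trace inequalities, and since $\cp(y,\ell)\leq C$,
\begin{equation}\label{capin}
\cp(y,\ell)\,\|v\|^2_{L_2(\g\cap B_\ell(y))}\leq C\ell\|\nabla v\|^2_{L_2(B_{2\ell}(y))}.
\end{equation}

Choose a maximal family of disjoint discs $B_{r_j/4}(x_j)$, where $x_j\in\g$ and $r_j:=r(x_j)$. Since $r$ has Lipschitz constant $1/10$, the discs $B_{2r_j}(x_j)$ cover $\g$, we have $r\asymp r_j$ on their parts of $\g$, and the discs $B_{4r_j}(x_j)$ have bounded overlap. If $2r_j\leq\ell_0$, then $B_{2r_j}(x_j)$ is not negligible, by the definition of $r$. In this case \eqref{capin} gives
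\[
\int_{\g\cap B_{2r_j}(x_j)}r^{-1}|v|^2\,ds\leq C\|v\|^2_{W_2^1(B_{4r_j}(x_j))}.
\]
If $2r_j>\ell_0$, this is the usual trace inequality. We sum over $j$.
\end{proof}

Function $\phi_u$ is the trace of a function with bounded $W_2^1(\Om)$-norm. By Lemma~\ref{L4} and the Cauchy--Schwarz inequality, $|(\phi_u,Ev)_\g|\leq CM^{1/2}\|v\|_1$. Taking $v=e$ in \eqref{ED}, we get $N^2\leq CM$.

We turn to the opposite bound and put $N_1:=N+\e^{1/2}$. If $v\in\Wo(\Om\setminus\theta_0)$, then $v-Ev\in\Wo(D_k)$ for each $k$, and so $\|v-Ev\|_{L_2(\g)}\leq C\e^{1/2}\|\nabla v\|$. Since $\phi_u$ can be prescribed, \eqref{ED} implies
\begin{equation}\label{dual}
|(\Phi,v)_\g|\leq CN_1\|\Phi\|_{W_2^1(\Om)}\|v\|_{W_2^1(\Om)}\quad\text{for all }\Phi\in W_2^1(\Om).
\end{equation}

We apply the Vitali lemma to the negligible discs of radius greater than $\e$. It gives disjoint discs $B_{\ell_j}(x_j)$ of this family such that each member $B_\ell(y)$ meets one of them with $\ell_j\geq\ell/2$. Put $B_j^*:=B_{23\ell_j}(x_j)$. If $r(x)>2\e$, there is a negligible disc $B_\ell(y)$ with $\ell>r(x)/2$ and $|x-y|<10\ell$. Hence
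\begin{equation}\label{vit}
r\leq2\e+4\sum_j\ell_j\mathbf 1_{B_j^*}.
\end{equation}

Let $\varphi_j$ be a test function for $\cp(x_j,\ell_j)$, truncated to $[0,1]$, with $\|\nabla\varphi_j\|^2<\delta$. Then $\|\varphi_j\|_{L_1(\g)}\leq C\delta^{1/2}\ell_j$. Let $\xi_j$ be the product of $1-\varphi_j$ and a standard cut-off function supported in $B_{\ell_j}(x_j)$ and equal to one on $B_{\ell_j/2}(x_j)$. For small $\delta$ we have
\[
\xi_j\in\Wo(\Om\setminus\theta_0),\qquad 0\leq\xi_j\leq1,\qquad \|\xi_j\|_{W_2^1(\Om)}\leq C,\qquad \int_\g\xi_j\,ds\geq c\ell_j.
\]
Taking $v=\xi_j$ in \eqref{dual}, with $\Phi=1$ on its support, we get $\ell_j\leq CN_1$.

Now let $\|\Phi\|_{W_2^1(\Om)}=1$ and $c_j:=(\Phi,\xi_j)_\g$. Taking finite sums $v=\sum c_j\xi_j$ in \eqref{dual}, we get $\sum|c_j|^2\leq CN_1^2$. The Poincar\'e inequality gives
\[
\ell_j\|\Phi\|^2_{L_2(\g\cap B_j^*)}\leq C|c_j|^2+C\ell_j^2\|\nabla\Phi\|^2_{L_2(B_j^*)}.
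\]
The discs $B_j^*$ with radii in one dyadic interval have bounded overlap. Hence $\sum_j\ell_j^2\mathbf 1_{B_j^*}\leq C\sup\ell_j^2\leq CN_1^2$. Summing over $j$ and using \eqref{vit}, we arrive at $M\leq CN_1^2$. This proves \eqref{T1a}. Relation \eqref{T1b} follows from \eqref{T1a} and the bounds \eqref{gap1}, \eqref{gap2} below.

Finally, assume the hypotheses of \cite[Theorem 2.1]{BCD}, and put $\Lambda:=|\ln\eta|+1$. Then $\e\Lambda\to0$. Each Dirichlet hole lies in a disc of radius $C\e\eta$ and contains a disc of radius $c\e\eta$. Each point of $\g$ is within distance $C\e$ of such a hole.

By the subadditivity of capacity, $\cp(y,\ell)\leq C\ell/(\e\Lambda)$ for $\ell\geq3b\e$. Together with $r\geq\e$, this gives $r\geq c\e\Lambda$. On the other hand, $\cp(y,C_1\e)\geq c/\Lambda$ for a suitable $C_1$ and all $y\in\g$. Let $\ell\geq8C_1\e$, and let $\varphi$ be admissible for $\cp(y,\ell)$. We apply \eqref{capin} to $1-\varphi$ on discs of radius $C_1\e$ that cover $\g':=\g\cap B_{\ell/2}(y)$ with bounded overlap. This gives
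\[
\ell\leq2\|1-\varphi\|^2_{L_2(\g')}+2\|\varphi\|^2_{L_2(\g')}\leq(C\e\Lambda+C_2\ell)\|\nabla\varphi\|^2,
\]
where $C_2$ depends only on $\g$. If $C_2\delta\leq1/2$, every negligible disc therefore has radius at most $C\e\Lambda$. So $r\asymp\e\Lambda$ on $\g$, and $M\asymp\e\Lambda$.

\section{Homogenized delta-interaction: arbitrary holes}

Here we prove Theorem~\ref{T2}. The lower bound will be needed in a more general form. So at first let the homogenized operator be of either type, and let $f_0$ be real with $|f_0|\leq1$. Let $w$ and $w^0$ solve the perturbed and the homogenized problems with $\bm=0$ and right hand side $f_0$. We denote
\[
z:=w-w^0,\qquad Z:=\sup_n\|z\|_{L_2(\Om_n)}<\infty.
\]

Let $g$ be smooth with bounded support, and $F:=\A\nabla g-\iu g\bm$. Testing the equation for $w$ with $\bar gv$, we find
\begin{equation}\label{gs}
\fh(wg,v)=\int_G\big(f_0g\bar v+F\cdot(w\nabla\bar v-\bar v\nabla w)+\iu w\bar v\,\bm\cdot\nabla g\big)\,dx.
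\end{equation}
The same formula, with integration over $\Om$, holds for $w^0$ and the homogenized form. Moreover, $w^0g=\cR^0f$, where
\[
f=f_0g-2F\cdot\nabla w^0-w^0\dv F+\iu w^0\bm\cdot\nabla g.
\]
We take $\tilde u:=wg$, so that $\cK f=zg-e$. Subtracting $(f,v)$ from \eqref{gs} and collecting a divergence, we obtain
\begin{equation}\label{EZ}
\cE(v)=\int_Gz\big(2F\cdot\nabla\bar v+(\dv F+\iu\bm\cdot\nabla g)\bar v\big)\,dx+J\big(F,(w^0-z)\bar v\big).
\end{equation}

\begin{lemma}\label{L5}
We have $Z\leq C(\|\cK\|+\|\mathbf 1_U\cR^0\|)$.
\end{lemma}

\begin{proof}
Let $g(x_1)$ be a standard cut-off function equal to one on $\Om_n$; then $\|f\|\leq C$. Put $v:=\cR^\e e$ and $Y:=\|\cK\|+\|\mathbf 1_U\cR^0\|$. We write $C_0$ for constants that do not depend on $\lambda$. By \eqref{coer} and the identity $\cR^\e=\cK+\cR^0$,
\[
\|e\|^2=\cE(v),\qquad \|v\|_1\leq C_0\lambda^{-1/2}\|e\|,\qquad \|v\|_{L_2(U)}\leq Y\|e\|.
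\]
The integral in \eqref{EZ} is at most $C_0Z\|v\|_1$. Let $U'$ be the union of the discs $D_k$ that meet $\supp g$. The product of $w^0$ and a wider cut-off function equals $\cR^0f'$ with $\|f'\|\leq C$. Hence $\|w^0\|_{L_2(U')}\leq CY$. By the second bound in \eqref{J},
\[
|J|\leq C_0\|w^0-z\|_{L_2(U')}\|v\|_1+C\|v\|_{L_2(U)}\leq(C_0Z+CY)\|v\|_1+CY\|e\|.
\]
Thus $\|z\|_{L_2(\Om_n)}\leq\|\cK f\|+\|e\|\leq C_0\lambda^{-1/2}Z+CY$. We fix $\lambda$ so that $C_0\lambda^{-1/2}\leq1/2$, and take the supremum over $n$.
\end{proof}

Now let the homogenized operator be $\cH^0_\beta$, and let $f_0=1$. On $\theta_1$ we have $z=-w^0$ and $\cK f=-w^0g$. Since $w^0\geq c$ there,
\begin{equation}\label{floor}
\sigma\leq CZ,\qquad \sigma\leq C\|\cK\|.
\end{equation}
The local embedding $W_2^2\subset L_\infty$ gives $\|\mathbf 1_U\cR^0\|\leq C\sigma$. So Lemma~\ref{L5} yields $Z\leq C\|\cK\|$.

We proceed to the upper bound. By Lemma~\ref{L2} and density, \eqref{gs} and \eqref{EZ} hold for all $g\in W_2^2(\Om)$, and $\|f\|\leq C\|g\|_{W_2^2}$. The function $u_*$ in \eqref{dec} lies in the domains of both operators, and they agree on it. Hence $\cK\cL u_*=0$, and it suffices to estimate $\cK f$ when $\cR^0f=w^0g$ and $\|g\|_{W_2^2(\Om)}=1$. Below we apply H\"older's inequality on each $\Om_n$ and then sum over $n$ by the Cauchy--Schwarz inequality.

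Since $z$ is bounded, $\|z\|_{L_4(\Om_n)}\leq CZ^{1/2}$. By \eqref{EZ}, \eqref{E2}, the first bound in \eqref{J}, Lemma~\ref{L2} and \eqref{floor},
\begin{equation}\label{half}
|\cE(v)|\leq CZ^{1/2}\|v\|_1,\qquad\text{and so}\qquad \|e\|_1\leq CZ^{1/2}.
\end{equation}

For special test functions the estimate is linear in $Z$. Let $g_1\in W_2^2(\Om)$. We take $v=wg_1$ in \eqref{gs} and $v=w^0g_1$ in its homogenized version. The derivatives of $w$ and $w^0$ cancel. Subtracting the two identities, and recalling that $w=0$ in the holes, we get
\[
\cE(wg_1)=\int_\Om\Big(z(g-f)\bar g_1+z(w+w^0)\big(F\cdot\nabla\bar g_1+\iu\bar g_1\bm\cdot\nabla g\big)\Big)dx.
\]
The local embeddings $W_2^2\subset L_\infty$ and $W_2^1\subset L_4$ give $|\cE(wg_1)|\leq CZ\|g_1\|_{W_2^2}$. If $v_*\in W_2^2(\Om)\cap\Wo(\Om)$ vanishes in $\Pi^{2\tau_0/3}$, then $J=0$ in \eqref{EZ}. The same embeddings give $|\cE(v_*)|\leq CZ\|v_*\|_{W_2^2}$.

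Take any $h$ with $\|h\|=1$, and write $\cR^0h=w^0g_1+v_*$ as in \eqref{dec}. Then $\cR^\e h=wg_1+v_*-e_1$, where $\|e_1\|_1\leq CZ^{1/2}$ by \eqref{half} applied to $g_1$. Therefore
\[
|(e,h)|=|\cE(\cR^\e h)|\leq|\cE(wg_1)|+|\cE(v_*)|+|\cE(e_1)|\leq CZ.
\]
So $\|e\|\leq CZ$. Since also $\|zg\|\leq CZ$, we conclude that $\|\cK f\|\leq CZ$. Theorem~\ref{T2} is proved.

\section{Homogenized delta-interaction: separated holes}

In this section we prove Theorem~\ref{T3} and Corollary~\ref{C}. By hypothesis and Lemma~\ref{L1}, $|q_k|\leq C\e$ for all $k$, so $|q^\e|\leq C$. The mean of $v$ over $I_k$ is denoted by $\langle v\rangle_{I_k}$.

\begin{lemma}\label{L6}
For $k\in\mathbb M_0$ we have $\|\nabla W_k\|_{L_{4/3}}+\|W_k\|_{L_4}\leq Cq_k\e^{1/2}$. If $v\in W_2^1(B_k)$ vanishes on $\om_k$, then
\[
\Big|\int_{B_k}\A\nabla W_k\cdot\nabla v\,dx+q_k\langle v\rangle_{I_k}\Big|\leq Cq_k\|\nabla v\|_{L_2(B_k)}.
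\]
\end{lemma}

\begin{proof}
By minimality,
\begin{equation}\label{EL}
\int\A\nabla W_k\cdot\nabla\varphi\,dx=tq_k\quad\text{if }\varphi\in\Wo(B_k)\text{ and }\varphi=t\text{ on }\om_k.
\end{equation}
Taking $\varphi=\min(W_k,t)$, we get $\|\nabla\min(W_k,t)\|^2\leq Ctq_k$ for $t>0$. The embedding into $L_6$ gives $|\{W_k\geq t\}|\leq C\e^2(q_k/t)^3$. By H\"older's inequality, the integral of $|\nabla W_k|^{4/3}$ over $\{2^jq_k\leq W_k<2^{j+1}q_k\}$ is at most $C2^{-j/3}q_k^{4/3}\e^{2/3}$ for $j\geq0$. The integral over $\{W_k<q_k\}$ is at most $Cq_k^{4/3}\e^{2/3}$. Summation and Sobolev's inequality prove the first claim.

In particular, $\|W_k\|\leq Cq_k\e$. By Caccioppoli's inequality, the $L_2$-norm of $\nabla W_k$ outside $B':=B_{(b+1)\e/2}(y_k)$ is at most $Cq_k$. Let $\chi$ be a standard cut-off function in $B_k$ equal to one on $B'$, and put $v':=v-\langle v\rangle_{I_k}$. We apply \eqref{EL} to $\chi v'$. The remainder $(1-\chi)v'$ vanishes on $B'$, and the norm of its gradient is at most $C\|\nabla v\|_{L_2(B_k)}$. This proves the second claim.
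\end{proof}

Let $\|f\|=1$, $u:=\cR^0f$ and $u_k:=u(y_k)$. Put
\[
m_k:=\e^{1/2}\|u\|_{L_\infty(B_k)}+\|\nabla u\|_{L_4(B_k)}.
\]
The rescaled embedding theorems in $B_k$ and $B_k\cap\Om_\pm$, together with \eqref{reg} and \eqref{layer}, give
\begin{equation}\label{mk}
\sum_km_k^2\leq C,\qquad \|u-u_k\|_{L_\infty(B_k)}+\|u\|_{W_2^1(B_k)}\leq C\e^{1/2}m_k.
\end{equation}
Lemma~\ref{L6} then implies $\|W\cR^0\|\leq C\e^{3/2}$. We take $\tilde u:=(1-W)u$ on $G$. Then $e=-\cS f$ on $G$, where $\cS$ is now taken at the point $-\lambda$.

\begin{lemma}\label{L7}
For $v\in V$,
\begin{align}
|\cE(v)-((q^\e-\beta)u,Ev)_\g|&\leq C\e^{1/2}\|v\|_1,\label{E6}\\
|\cE(\tilde u)-((q^\e-\beta)u,u)_\g|&\leq C(\e+\sigma).\label{E7}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{reg},
\begin{equation}\label{E8}
\begin{aligned}
\cE(v)={}&-\fa(Wu,Ev)+(au,v)_{L_2(\p\theta_1)}-(\beta u,Ev)_\g\\
&+\big(\fa_G(u,v)-\fa(u,Ev)\big)+(f,Ev-v).
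\end{aligned}
\end{equation}
The second line involves only integrals over $U$. It is $O(\e^{1/2}\|v\|_1)$ by \eqref{mk} and Lemma~\ref{L1}.

Let $k\in\mathbb M_0$, so that $Ev=v$ on $B_k$. Lemma~\ref{L6}, \eqref{mk} and the bound $\|\nabla W_k\|\leq C\e^{1/2}$ give $\|W_k(u-u_k)\|_{W_2^1}\leq C\e m_k$. After an integration by parts, the lower order terms of $\fa(W_k,v)$ are at most $C\|W_k\|\|v\|_{W_2^1(B_k)}$. Hence
\begin{equation}\label{E9}
\fa(W_ku,v)=u_k\int\A\nabla W_k\cdot\nabla\bar v\,dx+O\big(\e m_k\|v\|_{W_2^1(B_k)}\big).
\end{equation}
By Lemma~\ref{L6},
\[
-\fa(W_ku,v)=q_ku_k\langle\bar v\rangle_{I_k}+O\big(\e^{1/2}m_k\|v\|_{W_2^1(B_k)}\big).
\]

Let $k\in\mathbb M_1$. Since $Ev=\langle v\rangle_k$ on $B_{\varrho_k}(y_k)$, the Poincar\'e inequality in $B_k$ gives
\[
\varrho_k|\langle v\rangle_k-\langle Ev\rangle_{I_k}|\leq C\e\|\nabla Ev\|_{L_2(B_k)}.
\]
With \eqref{E1}, \eqref{mk} and $|q_k|\leq C\varrho_k$, this yields
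\[
(au,v)_{L_2(\p\om_k)}=q_ku_k\langle E\bar v\rangle_{I_k}+O\Big(\e^{1/2}m_k\big(\|\nabla v\|_{L_2(B_k\setminus\om_k)}+\|v\|_{L_2(\p\om_k)}\big)\Big).
\]
In both cases $q_ku_k\langle E\bar v\rangle_{I_k}$ differs from $(q^\e u,Ev)_{L_2(I_k)}$ by at most $C\e m_k\|Ev\|_{L_2(I_k)}$. Summing over $k$ and using \eqref{E2}, we obtain \eqref{E6}.

To prove \eqref{E7}, we write
\[
\cE(\tilde u)=\fh(\tilde u,\tilde u)-\fa(u,u)-(\beta u,u)_\g+(f,u-\tilde u),\qquad \|u-\tilde u\|\leq C(\e^{3/2}+\sigma).
\]
The contribution of a Dirichlet disc $B_k$ to $\fh(\tilde u,\tilde u)-\fa(u,u)$ is
\[
\int|u|^2\A\nabla W_k\cdot\nabla W_k\,dx+O\Big(\int|\nabla W_k||u|(|\nabla u|+|u|)\,dx+\|u\|^2_{W_2^1(B_k)}\Big).
\]
By \eqref{mk} and the $L_{4/3}$-bound of Lemma~\ref{L6}, this equals $q_k|u_k|^2+O(\e m_k^2)$. The contribution of a Robin disc is $(au,u)_{L_2(\p\om_k)}-\fa_{\om_k}(u,u)$. By \eqref{mk}, it also equals $q_k|u_k|^2+O(\e m_k^2)$, and so does $(q^\e u,u)_{L_2(I_k)}$. Summation gives \eqref{E7}.
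\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $N:=\sup_{\|f\|=1}\|e\|_1=\|\cS\|_{(1)}$. Functions from $W_2^{3/2}(\g)$ are multipliers in $W_2^{1/2}(\g)$ and in $W_2^{3/2}(\g)$. Using a partition of unity, we get
\[
|((q^\e-\beta)u,Ev)_\g|\leq C\vk_{1/2}\|v\|_1,\qquad \sup_{\|f\|=1}|((q^\e-\beta)u,u)_\g|\asymp\vk_{3/2}.
\]
The lower bound in the last relation follows by polarization, since $u|_\g$ can be prescribed. Now \eqref{E6} with $v=e$ gives $N\leq C(\vk_{1/2}+\e^{1/2})$.

Conversely, let $\phi$ be a test function for $\vk_{1/2}$, and let $\Phi\in\Wo(\Om)$ be an extension of $\bar\phi$ with bounded norm. Choose $f$ of bounded norm so that $u=1$ on $\supp\phi$. With standard cut-off functions $\chi_k'$ in $B_k$ equal to one near $\overline{B_\e(y_k)}$, put
\[
v:=\Phi-\sum_{k\in\mathbb M_0}\big(\chi_k'(\Phi-\langle\Phi\rangle_{I_k})+\langle\Phi\rangle_{I_k}W_k\big).
\]
Then $v\in V$. Since $\sum q_k|\langle\Phi\rangle_{I_k}|^2\leq C\|\Phi\|^2_{L_2(\g)}$, we have $\|v\|_1\leq C$. The function $Ev-\Phi$ vanishes outside the discs $B_k$ and on their boundaries, so $\|Ev-\Phi\|_{L_2(\g)}\leq C\e^{1/2}$. By \eqref{E6}, $\vk_{1/2}\leq C(N+\e^{1/2})$. This proves \eqref{T3a}.

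By \eqref{quad} and \eqref{E7},
\[
(\cK f,f)=\fh(e,e)-((q^\e-\beta)u,u)_\g+O(\e+\sigma).
\]
The suprema over $\|f\|=1$ of the absolute values of the three main terms have the orders $\|\cK\|$, $N^2$ and $\vk_{3/2}$. Together with \eqref{T3a} and \eqref{floor}, this proves \eqref{T3b}, \eqref{T3c} and the first bound in \eqref{T3d}.

Since $q^\e-\beta$ is bounded, \eqref{E6} with $v=e$ and \eqref{E2} also give
\[
\|e\|_1^2\leq C\|e\|^{1/2}\|e\|_1^{1/2}+C\e^{1/2}\|e\|_1.
\]
Hence $\|e\|_1^3\leq C(\|e\|+\e^{3/2})$. As $\|e\|\leq\|\cK\|+C\e^{3/2}$, the second bound in \eqref{T3d} follows from \eqref{T3a}.

Under the hypotheses of \eqref{T3e} we have $\sigma\leq C\mu$. By Lemma~\ref{L6} and \eqref{mk},
\[
\|Wu\|^2_{W_2^1(\Om)}+\|u\|^2_{L_2(\p\theta_1)}\leq C\mu\sum_km_k^2\leq C\mu.
\]
The second line of \eqref{E8} is $O(\sigma^{1/2}\|v\|_1)$, by \eqref{E3} applied to $v$, $u$ and $\nabla u$. Thus $\|e\|_1\leq C\mu^{1/2}$. Since $\cK f=-e-Wu$ on $G$, we obtain \eqref{T3e}.
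\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Integration by parts gives $\vk_{3/2}\leq C\vk_1\leq C\Delta$. As $q^\e-\beta$ is bounded, mollification of the test functions at a scale $h$ gives
\[
\vk_{1/2}\leq C(h^{1/2}+\Delta h^{-1/2}),\qquad \Delta\leq C(h+\vk_{1/2}h^{-1/2}).
\]
Hence $\vk_{1/2}^2\leq C\Delta\leq C\vk_{1/2}^{2/3}$. The first two claims follow from \eqref{T3b} and \eqref{T3d}.

Assumptions (A4) and (A5) of \cite{BCD} concern bounded step functions $\alpha^\e$ on $\g$. They require that, for some $\alpha\in W^1_\infty(\g)$, the periodic $W_2^{-1/2}$-norms of $\alpha^\e-\alpha$ on unit arcs, or on the closed curve, tend to zero uniformly. For bounded functions this means that each Fourier coefficient tends to zero uniformly. Equivalently, the integrals of $\alpha^\e-\alpha$ over arcs of bounded length tend to zero uniformly. The latter property is preserved under multiplication by a function from $W^1_\infty(\g)$.

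For a Dirichlet hole of \cite{BCD} we freeze $\A$ at $y_k$, change variables by $\A(y_k)^{-1/2}$, and compare the hole with discs. This gives
\[
q_k=(1+O(\e))\frac{2\pi\sqrt{\det\A(y_k)}}{|\ln\eta|+O(1)}.
\]
In case (i) the Robin holes are exponentially small, so $q^\e=\rho\sqrt{\det\A}\,\alpha^\e+o(1)$ uniformly. In case (ii), $q^\e=a\alpha^\e+O(\e)$. In both cases the condition that $\Delta\to0$ for some $\beta$ is therefore equivalent to the stated assumption. In case (iii), $q_k\leq C/|\ln\eta|=C\e\mu$ for the Dirichlet holes, and $\eta\leq1/|\ln\eta|\leq\mu$. So \eqref{T3e} applies.
\end{proof}

\section{Sharpness of estimates}

In this section we complete the proof of Theorem~\ref{T1} and prove Theorem~\ref{T4}. The holes are separated throughout.

\subsection{Gaps between the holes}

Fix an arc $\Gamma\subset\g$ of length $c$. In the case of $\cH^0_\beta$ we choose it so that $|\beta|\geq1/(2L)$ on it. Take $f$ of bounded norm such that, for $u=\cR^0f$, we have $\phi_u=1$ on $\Gamma$ in the Dirichlet case, and $u=1$ on $\Gamma$ otherwise.

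Divide $\Gamma$ into arcs of length about $10b\e$. On each of them we can center a disc of radius $c\e$ that lies either in an annulus $B_k\setminus\overline{B_\e(y_k)}$ or outside all $B_k$. These discs can be chosen disjoint. Let $\Phi\geq0$ be the sum of standard bump functions of height one supported in them. Then $\|\Phi\|_{W_2^j}\leq C\e^{1/2-j}$ for $j=1,2$, and by \eqref{reg}
\[
|(\cK f,\cL\Phi)|=|\fa_{\Om^\e}(\cK f,\Phi)|=|(\phi_u,\Phi)_\g|\geq c.
\]
Consequently,
\begin{equation}\label{gap1}
\|\cK\|\geq c\e^{3/2},\qquad \|\cK\|_{(1)}\geq c\e^{1/2}.
\end{equation}
Under the hypotheses of Theorem~\ref{T3}, \eqref{EL} gives $\int\A\nabla W_k\cdot\nabla\Phi\,dx=0$. So \eqref{E9} yields $\fa(Wu,\Phi)=O(\e^{1/2})$. Hence $|\fa_{\Om^\e}(\cS f,\Phi)|\geq c$ and $\|\cS\|_{(1)}\geq c\e^{1/2}$. This proves the lower bounds in Theorem~\ref{T4}.

Next we show that
\begin{equation}\label{gap2}
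\|\cK_{\rm D}\|\geq c\e .
\end{equation}
We apply Lemma~\ref{L5} with $f_0=\mathbf 1_{\Om_+}$. Then $w\geq0$, and $w^0=0$ in $\Om_-$. By \eqref{small}, $Z\leq C(\|\cK_{\rm D}\|+\e^{3/2})$. So it suffices to show that $w\geq c\e$ for $-\tau_0/2<\tau<-\tau_0/4$.

Let $h(t):=e^{\kappa t}-1$, with a large fixed $\kappa$. Since $\A$ is Lipschitz, $\cL_0h(\tau-t_0)\leq0$ in $\Pi^{\tau_0}\cap\{\tau>t_0\}$. The weak Harnack inequality gives $w\geq c$ on $\{\tau=\tau_0\}$, as in Lemma~\ref{L2}. By comparison, $w\geq ch(\tau-b\e)$ for $b\e<\tau<\tau_0$. Thus $w\geq c\e$ for $2b\e\leq\tau\leq\tau_0$.

Each point with $\tau=-2b\e$ can be joined to $\{\tau=3b\e\}$ by a path of length $C\e$ that stays at distance $c\e$ from the holes. Indeed, we follow the normal to $\g$ and make detours along the circles $|x-y_k|=(b+1)\e/2$. The weak Harnack inequality along this path gives $w\geq c\e$ on $\{\tau=-2b\e\}$. A second comparison gives $w\geq c\e h(\tau+\tau_0)$ for $-\tau_0<\tau<-2b\e$. This proves \eqref{gap2} and completes the proof of Theorem~\ref{T1}.

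\subsection{An optimal perforation}

Let $\beta\geq1/L$, and let $w^0$ be the torsion function of $\cH^0_\beta$. We use a classical device of electrostatics: the holes will be sublevel sets of a potential of point charges.

Divide $\g$ into arcs $J_k$ of equal length, between $4b\e$ and $8b\e$, with midpoints $y_k$. Put
\[
\psi:=\beta w^0|_\g,\qquad Q_k:=\int_{J_k}\psi\,ds\asymp\e,\qquad \nu:=\psi\delta_\g-\sum_kQ_k\delta_{y_k}.
\]
By Lemma~\ref{L2}, the $W_2^1$-norms of $\psi$ on arcs of length $\tau_0$ are bounded. For $\varphi\in W_2^2(\Om)$ we split $\psi$ into its mean over $J_k$ and the remainder. This gives
\[
\Big|\int_{J_k}\psi(\varphi-\varphi(y_k))\,ds\Big|\leq C\e^2\|\varphi\|_{W_2^2(T_k)}+C\e^2\|\psi'\|_{L_2(J_k)}\|\varphi'\|_{L_2(J_k)},
\]
where $T_k:=\{s\in J_k,\ |\tau|<\e\}$. The first term comes from the Bramble--Hilbert lemma, since the midpoint rule is exact for affine functions of $(s,\tau)$. Each $\Om_m$ contains $O(\e^{-1})$ points $y_k$. Therefore
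\[
|\nu(\varphi)|\leq C\e^{3/2}\sum_m\|\varphi\|_{W_2^2(\Om_m)}.
\]

Let $\cL_0\varphi=h$ in $\Om$ and $\varphi=0$ on $\p\Om$, where $h$ is supported in $\Om_n$. By \eqref{coer} and local regularity, $\|\varphi\|_{W_2^2(\Om_m)}\leq Ce^{-|m-n|}\|h\|$. By duality, the problem $\cL_0z=\nu$, $z|_{\p\Om}=0$, has a solution with
\begin{equation}\label{opt}
\sup_n\|z\|_{L_2(\Om_n)}\leq C\e^{3/2}.
\end{equation}
The function $w:=w^0+z$ satisfies
\[
\cL_0w=1-\sum_kQ_k\delta_{y_k}.
\]
Away from the points $y_k$ it is continuous and locally in $W_2^1$. At these points it tends to $-\infty$, because of the logarithmic singularity of the Green function.

The measure $\psi\delta_\g$ is the sum of a bounded function and the divergence of a bounded field. The local maximum estimate \cite[Theorem 8.17]{GT} on discs of radius $\e/4$, together with \eqref{opt}, gives
\[
|z|\leq C(\e^{-1}\e^{3/2}+\e)\leq C\e^{1/2}\quad\text{in }B_k\setminus B_{\e/2}(y_k).
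\]
So $w\geq c_1>0$ in these annuli. We define
\[
\om_k:=\{x\in B_{\e/2}(y_k):\ w(x)\leq0\},\qquad \theta_0:=\bigcup_k\om_k,\qquad \theta_1:=\emptyset.
\]
These holes are compact and separated, and $\om_k$ contains a neighborhood of $y_k$.

The function equal to $w$ outside $\theta_0$ and to zero on $\theta_0$ belongs locally to $V$, and it solves $\cL_0w=1$ in $\Om^\e$. Its $L_2(\Om_n)$-norms are bounded. By Caccioppoli's inequality, so are its $W_2^1(\Om_n)$-norms. Hence it is the torsion function $w^\e$. On $\theta_0$ we have $w\leq0\leq w^0$, so $|w^\e-w^0|\leq|z|$ everywhere. Theorem~\ref{T2} and \eqref{opt} give $\|\cK_\beta\|\leq C\e^{3/2}$.

Finally, the function $\varphi:=(1-w^\e/c_1)_+$ on $B_k$ is admissible for $q_k$. Testing the equation for $w$ with $\varphi$, we get
\[
c_1q_k\leq c_1\int\A\nabla\varphi\cdot\nabla\varphi\,dx\leq Q_k+C\|w\|_{L_1(B_k)}\leq C\e.
\]
The proof of Theorem~\ref{T4} is complete.

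\begin{thebibliography}{99}
\bibitem{BCD} D.~Borisov, G.~Cardone, T.~Durante, Homogenization and norm-resolvent convergence for elliptic operators in a strip perforated along a curve, Proc. Roy. Soc. Edinburgh Sect. A 146 (2016), 1115--1158. Numbering refers to arXiv:1305.1009.

\bibitem{B1} D.I.~Borisov, Operator estimates for non-periodically perforated domains with Dirichlet and nonlinear Robin conditions: strange term, Math. Methods Appl. Sci. 47:6 (2024).

\bibitem{B2} D.I.~Borisov, Homogenization for operators with arbitrary perturbations in coefficients, arXiv:2206.09331.

\bibitem{BK} D.I.~Borisov, J.~K\v r\'\i\v z, Operator estimates for non-periodically perforated domains with Dirichlet and nonlinear Robin conditions: vanishing limit, arXiv:2204.04829.

\bibitem{BM1} D.I.~Borisov, A.I.~Mukhametrakhimova, Uniform convergence and asymptotics for problems in domains finely perforated along a prescribed manifold in the case of the homogenized Dirichlet condition, Sb. Math. 212 (2021), 1068--1121.

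\bibitem{BM2} D.I.~Borisov, A.I.~Mukhametrakhimova, Uniform convergence for problems with perforation along a given manifold and with a nonlinear Robin condition on the boundaries of cavities, St. Petersburg Math. J. 35 (2024), 611--652; arXiv:2202.10767.

\bibitem{Bu} D.~Bucur, Uniform concentration-compactness for Sobolev spaces on variable domains, J. Differential Equations 162 (2000), 427--450.

\bibitem{CDR} K.~Cherednichenko, P.~Dondl, F.~R\"osler, Norm-resolvent convergence in perforated domains, arXiv:1706.05859.

\bibitem{CM} D.~Cioranescu, F.~Murat, A strange term coming from nowhere, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.

\bibitem{DG} G.~Dal Maso, A.~Garroni, New results on the asymptotic behaviour of Dirichlet problems in perforated domains, Math. Models Methods Appl. Sci. 4 (1994), 373--407.

\bibitem{GT} D.~Gilbarg, N.S.~Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

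\bibitem{KPl} A.~Khrabustovskyi, M.~Plum, Operator estimates for homogenization of the Robin Laplacian in a perforated domain, arXiv:2106.10216.

\bibitem{KP} A.~Khrabustovskyi, O.~Post, Operator estimates for the crushed ice problem, Asymptot. Anal. 110 (2018), 137--161.

\bibitem{MK} V.A.~Marchenko, E.Ya.~Khruslov, Homogenization of Partial Differential Equations, Birkh\"auser, 2006.

\bibitem{MS} V.~Maz'ya, M.~Shubin, Can one see the fundamental frequency of a drum?, Lett. Math. Phys. 74 (2005), 135--151.

\bibitem{Mu} A.I.~Mukhametrakhimova, Operator estimates for non-periodic perforation along boundary: homogenized Dirichlet condition, Ufa Math. J. 16:4 (2024), 83--93.

\bibitem{Sa} N.~Sato, Asymptotic analysis of Dirichlet problems in supercritically perforated domains via quantification by torsional rigidity, arXiv:2610.33621.
\end{thebibliography}

\end{document}
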